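\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Small $t$-designs in polar spaces and designs of stabilizer states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a classical polar space of rank $n$ over $\F_q$ has a $t$-design with $k$-dimensional blocks in which only $O_{q,t}(q^{(t+1)(2n-k)})$ blocks are distinct. Counting forces the order $q^{t(2n-k)}$. As a consequence, the $t$-th moment of a random stabilizer state on $n$ qubits is reproduced exactly by $2^{(t+1)n+O(t^2)}$ stabilizer states, while $2^{tn-O(t^2)}$ states are necessary.
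\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $V$ be a finite dimensional vector space over $\F_q$ with a nondegenerate alternating, quadratic or Hermitian form; in the last case $q$ is a square. We call $V$ a \emph{polar space}, and a subspace is \emph{isotropic} if the form vanishes identically on it. The maximal isotropic subspaces are the \emph{generators}, and their common dimension $n$ is the \emph{rank} of $V$. There are six types, and each has a parameter $e$:
\begin{center}
\begin{tabular}{l|c|ccc|cc}
form & alternating & \multicolumn{3}{c|}{quadratic} & \multicolumn{2}{c}{Hermitian}\\ \hline
$\dim V$ & $2n$ & $2n$ & $2n+1$ & $2n+2$ & $2n$ & $2n+1$\\
$e$ & $1$ & $0$ & $1$ & $2$ & $1/2$ & $3/2$
\end{tabular}
\end{center}
We say that $V$ is \emph{split} when $\dim V=2n$.

\begin{definition}
A \emph{$t$-design of dimension $k$} in $V$ is a nonempty finite multiset of isotropic $k$-subspaces, called \emph{blocks}, such that every isotropic $t$-subspace lies in the same number $\lambda$ of blocks. The number $\lambda$ is the \emph{index}. The design is \emph{simple} if no block is repeated.
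\end{definition}

How few blocks can a $t$-design have? Designs of generators are the designs of the dual polar association schemes \cite{Stanton}. For $t=1$ the smallest ones are the spreads, when these exist. Schmidt and Wei\ss\ \cite{SW} proved that for $1<t<n$ designs of generators with index $1$ can exist only in some corner cases. Examples with $t=2$ and small parameters were found by computer in \cite{KSW}. Using the probabilistic method of Kuperberg, Lovett and Peled \cite{KLP}, Wei\ss\ \cite{Weiss} obtained simple $t$-designs for every $t$, with at most $q^{21nt}$ blocks, provided that $k>21t/2$ and $n$ is large compared with $k$.

If repeated blocks are allowed, then existence is clear, and the quantity of interest is the number of \emph{distinct} blocks. Let $b(V,t,k)$ denote its least value. Counting gives a lower bound of order $q^{t(2n-k)}$. Carath\'eodory's theorem bounds $b(V,t,k)$ by the number of isotropic $t$-subspaces, which has order $q^{2tn}$. For generators the two exponents are $tn$ and $2tn$, and for general $t$ we know of no earlier improvement of either. The purpose of this paper is to show that the counting bound has the correct leading term in its exponent.

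\subsection{Designs with few blocks}

Our main result covers all six types and all dimensions of the blocks. It is proved in Section \ref{sec:all}.

\begin{theorem}\label{thm:main}
For every prime power $q$ and every $t\ge1$ there is a constant $C$ with the following property. If $V$ is a polar space of rank $n$ over $\F_q$ and $t<k\le n$, then
\[
q^{t(2n-k)-t(t+1)/2}\ \le\ b(V,t,k)\ \le\ C\,q^{(t+1)(2n-k)} .
\]
\end{theorem}

The essential case is that of generators in a split space. There the construction is explicit, and we also control the index. Section \ref{sec:gen} contains the proof of the following statement.

\begin{theorem}\label{thm:gen}
Let $V$ be a split polar space of rank $n$ over $\F_q$, and let $1\le t<n$. Then $V$ has a $t$-design of generators with at most
\[
2\,q^{(t+1)(n+t+7)}
\]
distinct blocks. Its index is $\Lambda q^n$, where $\Lambda$ depends only on $q$, $t$ and $e$. In particular it has $O_{q,t}(q^{(t+1)n})$ blocks, counted with multiplicity.
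\end{theorem}

\subsection{Stabilizer states}

Let $p$ be a prime, and give $\F_p^{2n}$ its standard alternating form. The Weyl operators $W_v$, $v\in\F_p^{2n}$, are unitaries on $(\mathbb{C}^p)^{\otimes n}$ that form an orthogonal basis for the space of all operators. The product $W_uW_v$ is a scalar multiple of $W_{u+v}$, and $W_u$ commutes with $W_v$ exactly when $u\perp v$. For a generator $L$, the operators $W_v$ with $v\in L$ have a joint orthonormal eigenbasis $\mathcal B_L$, unique up to phases. The vectors of these bases are the \emph{stabilizer states}. Put
\[
\rho_t=\E\,(\psi\psi^*)^{\otimes t},
\]
where $\psi$ is a uniformly random stabilizer state. These moment operators were computed by Gross, Nezami and Walter \cite{GNW}; see also \cite{KG}. There are about $p^{n^2/2}$ stabilizer states, and by Carath\'eodory's theorem $p^{2tn}$ of them suffice to represent $\rho_t$. In Section \ref{sec:stab} we reduce this number almost to the rank of $\rho_t$.

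\begin{theorem}\label{thm:stab}
Let $p$ be a prime and let $2\le t\le n$.
\begin{enumerate}
\item There is a probability distribution on at most $2p^{(t+1)n+t(t+6)}$ stabilizer states whose $t$-th moment is exactly $\rho_t$.
\item Every probability distribution on unit vectors whose $t$-th moment is $\rho_t$ has at least $p^{tn-t^2/2}/(4t)$ points in its support.
\end{enumerate}
\end{theorem}

Thus the logarithm to base $p$ of the least support is $(1+o(1))tn$ when $t\to\infty$ and $t=o(n)$.

\subsection{The construction and its limits}

The generators disjoint from a fixed generator $M$ are the graphs of forms. The rank metric codes of Delsarte and Goethals \cite{DG} and of Schmidt \cite{Sch15,Sch18} give small families of such graphs that cover evenly all isotropic $t$-subspaces disjoint from $M$. The corresponding fact for Grassmannians is due to Etzion and Silberstein \cite{ES}. The difficulty is that the subspaces meeting $M$ are not covered at all.

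We therefore take such a family in a larger space, of rank $n+c$, and compress it to $V$ with suitable multiplicities. The coverage of a subspace $U$ then depends only on $c$ and $\dim(U\cap M)$. Averaging over all $c\ge0$ against one particular distribution removes the dependence on $U$. Finally, a positive quadrature replaces that average by one over boundedly many values of $c$.

Two questions are not settled here. A factor of order $q^{2n-k}$ remains between the bounds in Theorem \ref{thm:main}. Also, unlike the designs of \cite{Weiss}, ours are not simple.

\subsection{Standard facts}

For the following counts see \cite[Section 9.4]{BCN}. If $W$ is an isotropic $s$-subspace, then $W^\perp/W$ is a polar space of the same type and of rank $n-s$. The number of generators disjoint from a given generator is
\begin{equation}\label{eq:opp}
q^{n(n-1)/2+en}.
\end{equation}
Put
\[
P_s(V)=\prod_{h=n-s}^{n-1}(q^{h+e}+1).
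\]
There are $\gb{n}{s}P_s(V)$ isotropic $s$-subspaces, where $\gb ns$ is the Gaussian binomial coefficient. A given one lies in the proportion $1/P_s(V)$ of all generators. By double counting, if $s\le t$, it lies in the same proportion of the blocks of any $t$-design of generators.

Throughout, we write
\[
\beta_c=\prod_{i>c}(1-q^{-i}),\qquad c\ge0 .
\]
Then $1/4<\beta_0\le\beta_c<1$, and consequently
\begin{equation}\label{eq:gauss}
q^{s(n-s)}\le\gb ns\le 4q^{s(n-s)} .
\end{equation}

We use Carath\'eodory's theorem in its conical form: a nonnegative combination of finitely many vectors is a nonnegative combination of a linearly independent subfamily. If the vectors and their combination are rational, then the new coefficients are rational too.

\section{Proof of Theorem \ref{thm:gen}}\label{sec:gen}

\subsection{Generators disjoint from a given generator}

Consider a split polar space of rank $N$, written as the direct sum $X\oplus M$ of two generators. Let $\langle\cdot,\cdot\rangle$ be its form, or the polar form in the quadratic case. Every generator disjoint from $M$ is the graph $\{x+Sx:x\in X\}$ of a linear map $S:X\to M$. The map $S$ is determined by the form $B(x,y)=\langle Sx,y\rangle$ on $X$. The graph is isotropic if and only if $B$ is
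\begin{itemize}
\item symmetric, when the polar space is alternating;
\item alternating, when the polar space is quadratic;
\item skew-Hermitian, when the polar space is Hermitian.
\end{itemize}
Denote by $\Sigma$ the additive group of these forms. Identify $X$ with the field $K=\F_{q^N}$, and let $\Tr:K\to\F_q$ be the trace.

The forms in the next lemma are of the kind studied in \cite{DG,Sch15,Sch18}. We give a direct proof of the property that we need, valid for all $q$ and $N$.

\begin{lemma}\label{lem:forms}
Let $1\le r\le N$. There is an additive map $\ba\mapsto B_\ba$ from $K^r$ to $\Sigma$ with the following property. For all linearly independent $u_1,\dots,u_r\in X$, the tuple of functionals
\[
\bigl(B(u_1,\cdot),\dots,B(u_r,\cdot)\bigr)
\]
has the same distribution when $B$ is uniform in $\Sigma$ as when $B=B_\ba$ with $\ba$ uniform in $K^r$.
\end{lemma}

\begin{proof}
Both distributions are uniform on subgroups, the second subgroup contained in the first. Let $\tr$ be the trace from $\F_q$ to its prime field. Every additive map from $r$-tuples of functionals to the prime field has the form $(\phi_i)\mapsto\sum_i\tr\phi_i(v_i)$ with $v_i\in X$. So we assume that
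\begin{equation}\label{eq:ann}
\sum_{i=1}^r\tr B_\ba(u_i,v_i)=0\quad\text{for all }\ba\in K^r,
\end{equation}
and we must deduce the same equality for every $B\in\Sigma$.

Regard $u=(u_i)$ and $v=(v_i)$ as row vectors in $K^r$, with the usual dot product. In the first two cases below, put $\sigma(x)=x^q$, and let $u^{(h)}$ and $v^{(h)}$ be the images of $u$ and $v$ under $\sigma^h$. By the nonvanishing of Moore's determinant, any $r$ consecutive vectors $u^{(h)}$ form a basis of $K^r$. Define $\Gamma\in M_r(K)$ by
\begin{equation}\label{eq:Gamma}
v^{(h)}=u^{(h)}\Gamma,\qquad 0\le h\le r-1 .
\end{equation}
Applying $\sigma$ gives $v^{(h)}=u^{(h)}\sigma(\Gamma)$ for $1\le h\le r$.

\emph{Symmetric forms.} Take
\[
B_\ba(x,y)=\Tr\Bigl(a_0xy+\sum_{i=1}^{r-1}a_i(xy^{q^i}+x^{q^i}y)\Bigr).
\]
By \eqref{eq:ann} and its Galois conjugates,
\[
u^{(h)}\cdot v^{(h)}=0,\qquad u^{(h)}\cdot v^{(l)}+u^{(l)}\cdot v^{(h)}=0\quad(|h-l|<r).
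\]
So $\Gamma$ is an alternating matrix. The alternating matrix $\sigma(\Gamma)-\Gamma$ annihilates $u^{(1)},\dots,u^{(r-1)}$. Its rank is therefore at most one, and hence zero. Thus $\Gamma$ has entries in $\F_q$. For symmetric $B$ we obtain $\sum_iB(u_i,v_i)=\sum_{i,l}\Gamma_{li}B(u_i,u_l)=0$.

\emph{Alternating forms.} Take
\[
B_\ba(x,y)=\Tr\sum_{i=1}^{r}a_i(xy^{q^i}-x^{q^i}y).
\]
Now $u^{(h)}\cdot v^{(l)}=u^{(l)}\cdot v^{(h)}$ for $|h-l|\le r$, so $\Gamma$ is symmetric. For $0\le h\le r-1$,
\[
u^{(h)}\cdot v^{(r)}=u^{(r)}\cdot(u^{(h)}\Gamma)=u^{(h)}\cdot(u^{(r)}\Gamma).
\]
Hence \eqref{eq:Gamma} also holds for $h=r$, which gives $\sigma(\Gamma)=\Gamma$. Since $\Gamma$ is symmetric over $\F_q$, the sum $\sum_{i,l}\Gamma_{li}B(u_i,u_l)$ vanishes for alternating $B$.

\emph{Skew-Hermitian forms.} Put $\tau(x)=x^{\sqrt q}$, and this time let $u^{(h)}$ and $v^{(h)}$ be the images under $\tau^h$. For every $h$ the vectors $u^{(h)},u^{(h+2)},\dots,u^{(h+2r-2)}$ form a basis. Take
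\[
B_\ba(x,y)=H_\ba(x,y)-\overline{H_\ba(y,x)},\qquad
H_\ba(x,y)=\Tr\sum_{i=1}^ra_i\,x\,\tau^{2i-1}(y).
\]
As $\tr$ is invariant under conjugation, \eqref{eq:ann} gives $u^{(h)}\cdot v^{(l)}=u^{(l)}\cdot v^{(h)}$ whenever $h-l$ is odd and $|h-l|\le2r-1$. Define $\Gamma$ by $v^{(h)}=u^{(h)}\Gamma$ for $h=0,2,\dots,2r-2$. For these $h$ and for $l=1,3,\dots,2r-1$ we have
\[
u^{(h)}\cdot v^{(l)}=u^{(l)}\cdot(u^{(h)}\Gamma)=u^{(h)}\cdot(u^{(l)}\Gamma^{T}),
\]
so $v^{(l)}=u^{(l)}\Gamma^T$. Applying $\tau$ to the definition of $\Gamma$ gives $v^{(l)}=u^{(l)}\tau(\Gamma)$. Therefore $\tau(\Gamma)=\Gamma^T$, so $\Gamma$ is a Hermitian matrix over $\F_q$. For skew-Hermitian $B$, the element
\[
\zeta=\sum_iB(u_i,v_i)=\sum_{i,l}\overline{\Gamma_{li}}\,B(u_i,u_l)
\]
satisfies $\overline\zeta=-\zeta$. Thus $\tr\zeta=0$.
\end{proof}

\begin{proposition}\label{prop:cell}
Let $M$ be a generator of a split polar space of rank $N$, and let $1\le r\le N$. There is an indexed family of $q^{rN}$ generators, all disjoint from $M$, with the following property. An isotropic subspace $W$ of dimension $s\le r$ with $W\cap M=0$ lies in exactly the proportion
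\[
\omega_s=\prod_{i=1}^s q^{-(N-i+e)}
\]
of the members of the family.
\end{proposition}

\begin{proof}
Take the graphs corresponding to the forms $B_\ba$. Whether a graph contains $x+m$, with $x\in X$ and $m\in M$, depends only on $B(x,\cdot)$. A basis of $W$ projects to an independent set in $X$. By Lemma \ref{lem:forms}, the proportion in question is therefore the same as among all generators disjoint from $M$. Those that contain $W$ correspond to the generators of $W^\perp/W$ disjoint from the generator $((M\cap W^\perp)+W)/W$. Now apply \eqref{eq:opp} in ranks $N-s$ and $N$.
\end{proof}

\subsection{Compression from a larger space}

Let $V$, $n$ and $t$ be as in Theorem \ref{thm:gen}, and fix a generator $M$ of $V$. For $c\ge0$, let $V_c$ be the orthogonal sum of $V$ and a split space $Z\oplus Z'$ of the same type, where $Z$ and $Z'$ are isotropic of dimension $c$. Then $V_c$ is split of rank $n+c$, and $M_c=M\oplus Z'$ is a generator. Let $\mathcal F_c$ be the family that Proposition \ref{prop:cell} provides for $M_c$, with $r=t+1$.

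Let $\pi:V\oplus Z\to V$ be the projection. The \emph{compression} of a generator $G$ of $V_c$ is
\[
L(G)=\pi\bigl(G\cap(V\oplus Z)\bigr).
\]
This is an isotropic subspace of $V$. Since $V\oplus Z=Z^\perp$ and $G=G^\perp$, the space $G\cap(V\oplus Z)$ has dimension $n+\dim(G\cap Z)$. The kernel of $\pi$ on it is $G\cap Z$. So $L(G)$ is a generator of $V$. We assign to $G$ the positive integer weight
\[
w(G)=|G\cap Z|^t\;|G\cap(M\oplus Z)| .
\]

For integers $c,j\ge0$ define
\[
f_c(j)=\prod_{i=0}^{j-1}(1-q^{i-c}),\qquad
g_c(j)=q^j\bigl(f_c(j)+q^{1-e}f_c(j+1)\bigr).
\]
These numbers are rational, and they do not depend on $n$.

\begin{proposition}\label{prop:cover}
Let $U$ be an isotropic $t$-subspace of $V$, and put $j=\dim(U\cap M)$. Then
\[
\frac1{|\mathcal F_c|}\sum_{\substack{G\in\mathcal F_c\\ U\subseteq L(G)}}w(G)=\kappa\,g_c(j),
\qquad\text{where }\ \kappa=\prod_{i=1}^tq^{-(n-i+e)} .
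\]
\end{proposition}

\begin{proof}
For a linear map $\phi:U\to Z$, put $U_\phi=\{u+\phi(u):u\in U\}$. This is an isotropic $t$-subspace of $V_c$. The number of $\phi$ with $U_\phi\subseteq G$ is $|G\cap Z|^t$ if $U\subseteq L(G)$, and is zero otherwise. The left side of the asserted identity therefore equals
\begin{equation}\label{eq:sum}
\sum_{\phi}\ \sum_{y\in M\oplus Z}\Pr\bigl[\,U_\phi\subseteq G\text{ and }y\in G\,\bigr],
\end{equation}
where $G$ is uniform in $\mathcal F_c$. Each event involves a subspace of dimension at most $t+1$, so Proposition \ref{prop:cell} applies to it, with $N=n+c$.

We have $U_\phi\cap M_c=0$ if and only if $\phi$ is injective on $U\cap M$. There are $q^{ct}f_c(j)$ such maps, and the other maps contribute nothing. Fix one of them, and write $y=m+z$ with $m\in M$ and $z\in Z$.

Suppose first that $z=\phi(u)$ for some $u\in U\cap M$. If the event occurs, then $m-u\in G\cap M_c=0$, so $y=u+\phi(u)\in U_\phi$. There are $q^j$ vectors $y$ of this kind, and each contributes $\omega_t$.

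Suppose next that $z\notin\phi(U\cap M)$, which leaves $q^c-q^j$ values of $z$. Then the span of $U_\phi$ and $y$ has dimension $t+1$ and is disjoint from $M_c$. It is isotropic exactly when $m\in M\cap U^\perp$, a space of dimension $n-t+j$. Each such $y$ contributes $\omega_{t+1}=\omega_tq^{-(n+c-t-1+e)}$.

It follows that \eqref{eq:sum} equals
\[
q^{ct}\omega_t\,f_c(j)\Bigl(q^j+q^{j+1-e}(1-q^{j-c})\Bigr).
\]
Since $q^{ct}\omega_t=\kappa$ and $f_c(j)(1-q^{j-c})=f_c(j+1)$, this is $\kappa g_c(j)$.
\end{proof}

\subsection{Averaging over the size of the enlargement}

\begin{proposition}\label{prop:quad}
There are rational numbers $\alpha_0,\dots,\alpha_{t+7}\ge0$, depending only on $q$, $t$ and $e$, such that
\[
\sum_{c=0}^{t+7}\alpha_c\,g_c(j)=1,\qquad j=0,1,\dots,t .
\]
\end{proposition}

\begin{proof}
We first obtain an identity of this kind with infinitely many terms. Put $\mu_c=q^{-c}\beta_c$. We have $\mu_0=\beta_0$ and $\mu_c=\beta_c-\beta_{c-1}$ for $c\ge1$, so $\sum_c\mu_c=1$. (This is an identity of Euler, and the same weights occur in the work of Cohen and Lenstra \cite{CL}.) The product $\beta_cf_c(j)$ equals $\beta_{c-j}$ when $c\ge j$, and vanishes when $c<j$. So for every $j\ge0$,
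\[
\sum_{c\ge0}\mu_c\,q^jf_c(j)=\sum_{c\ge j}\mu_{c-j}=1 .
\]
Using this for $j$ and for $j+1$, we find
\begin{equation}\label{eq:inf}
\sum_{c\ge0}\mu_c\,g_c(j)=1+q^{-e}.
\end{equation}

We now remove the terms with $c>t+7$. For fixed $j\le t$, the number $g_c(j)$ is a polynomial in $q^{-c}$ of degree at most $t+1$. Let $\ell_0,\dots,\ell_{t+1}$ be the Lagrange polynomials for the nodes $x_i=q^{-i}$, $0\le i\le t+1$. Then
\[
g_c(j)=\sum_{i=0}^{t+1}\ell_i(q^{-c})\,g_i(j).
\]
For $0\le x\le x_{t+1}$ we have
\[
|\ell_i(x)|\le\prod_{h\ne i}\frac{x_h}{|x_i-x_h|}
\le\prod_{h\neq i}\frac1{1-q^{-|h-i|}}\le\beta_0^{-2}<16 .
\]
Substitute the interpolation formula into the terms of \eqref{eq:inf} with $c>t+7$. For $0\le i\le t+1$, this changes the coefficient of $g_i(j)$ by at most
\[
16\sum_{c>t+7}q^{-c}\le16q^{-t-7}\le\tfrac14q^{-t-1}<\mu_i .
\]
So the vector $(1,\dots,1)\in\mathbb R^{t+1}$ is a nonnegative combination of the rational vectors $(g_c(j))_{0\le j\le t}$ with $c\le t+7$. By Carath\'eodory's theorem the coefficients can be taken rational.
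\end{proof}

To finish the proof of Theorem \ref{thm:gen}, choose a positive integer $D$, depending only on $q$, $t$ and $e$, such that all the numbers $m_c=D\alpha_cq^{-c(t+1)}$ are integers. For every $c\le t+7$ and every $G\in\mathcal F_c$, take $m_cw(G)$ copies of $L(G)$. Recall that $|\mathcal F_c|=q^{(t+1)(n+c)}$. By Propositions \ref{prop:cover} and \ref{prop:quad}, every isotropic $t$-subspace lies in exactly
\[
\sum_cm_c\,q^{(t+1)(n+c)}\,\kappa\,g_c(j)=D\,q^{(t+1)n}\kappa=D\,q^{t(t+1)/2-et}\cdot q^n
\]
of these blocks. So they form a $t$-design whose index $\lambda$ has the stated form. The number of distinct blocks is at most
\[
\sum_{c=0}^{t+7}|\mathcal F_c|\le2q^{(t+1)(n+t+7)} ,
\]
and the total number of blocks is $\lambda P_t(V)=O_{q,t}(q^{(t+1)n})$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:all}

\subsection{The lower bound}

Every isotropic $t$-subspace must lie in some block, and a block contains $\gb kt$ of them. Hence
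\[
b(V,t,k)\ge\frac{\gb nt}{\gb kt}\,P_t(V)\ge q^{t(n-k)}\,q^{tn-t(t+1)/2}.
\]

\subsection{The upper bound}

The space $V$ is the orthogonal sum of a split space of rank $n$ and an anisotropic space of dimension $\delta\le2$. The anisotropic space embeds isometrically in a split space of rank $\delta$. Put $m=n-k$. After adding $m$ hyperbolic planes, we may regard $V$ as a subspace of a split polar space $V'$ of rank
\[
N=n+\delta+m\le2n-k+2 .
\]
The parameter of $V'$ is $e-\delta$, and $V$ has codimension $\delta+2m$ in $V'$. Thus, for every generator $G$ of $V'$,
\[
\dim(G\cap V)=k+i(G)\quad\text{with }0\le i(G)\le m .
\]

Let $\mathcal D$ be the $t$-design of generators of $V'$ given by Theorem \ref{thm:gen}, and let $\lambda$ be its index. Every isotropic $t$-subspace of $V$ lies in $G\cap V$ for exactly $\lambda$ blocks $G$. It remains to break up those intersections whose dimension exceeds $k$. We first show that they are rare.

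\begin{lemma}\label{lem:excess}
For $0\le r\le t$, the average of $\gb{i(G)}{r}$ over the blocks of $\mathcal D$, counted with multiplicity, is at most $160q^{-rk}$.
\end{lemma}

\begin{proof}
For $s\le t$, the number $\gb{k+i(G)}s$ counts the isotropic $s$-subspaces of $V$ that lie in $G$. So its average over $\mathcal D$ equals its average over all generators of $V'$. It is a polynomial of degree exactly $s$ in $q^{i(G)}$. Hence the two averages agree for every polynomial of degree at most $t$ in $q^{i(G)}$, and in particular for $\gb{i(G)}r$.

We may therefore assume that $G$ is a uniformly random generator of $V'$. For $0\le l\le m$, the probability that $i(G)\ge l$ is at most the expected number of $(k+l)$-subspaces of $G\cap V$. This expectation is
\[
\gb n{k+l}\frac{P_{k+l}(V)}{P_{k+l}(V')}
=\gb n{k+l}\prod_{h=m-l}^{n-1}\frac{q^{h+e}+1}{q^{h+m+e}+1}.
\]
By \eqref{eq:gauss} and the bound $\prod_{h\ge0}(1+q^{-h})<5$, it is at most
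\[
4q^{(k+l)(m-l)}\cdot5q^{-m(k+l)}=20q^{-l(k+l)} .
\]
Consequently
\[
\E\gb{i(G)}r\le\sum_{l\ge r}20q^{-l(k+l)}\cdot4q^{r(l-r)}\le80\sum_{l\ge r}q^{-lk}\le160q^{-rk}. \qedhere
\]
\end{proof}

Let $Y$ be a vector space of dimension $k+i$. Giving all $k$-subspaces of $Y$ the same suitable weight covers each $t$-subspace of $Y$ with total weight one. By Carath\'eodory's theorem, the same is achieved by nonnegative rational weights on at most
\[
\min\left\{\gb{k+i}{k},\gb{k+i}t\right\}
\]
of the $k$-subspaces. If $i\le t$, then $\gb{k+i}k\le4q^{ik}$. If $i>t$, then $\gb{k+i}t\le4q^{tk}\gb it$. In both cases the minimum is at most
\begin{equation}\label{eq:cost}
4\sum_{r=0}^tq^{rk}\gb ir .
\end{equation}

For each block $G$ of $\mathcal D$, replace $G\cap V$ by such a weighted family. Every isotropic $t$-subspace of $V$ is then covered with total weight $\lambda$. Clearing denominators gives a $t$-design of dimension $k$ in $V$. By \eqref{eq:cost} and Lemma \ref{lem:excess}, it has at most $640(t+1)|\mathcal D|$ distinct blocks. Since $|\mathcal D|=O_{q,t}(q^{(t+1)N})$ and $N\le2n-k+2$, Theorem \ref{thm:main} follows. \qed

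\section{Proof of Theorem \ref{thm:stab}}\label{sec:stab}

\subsection{The upper bound}

For a generator $L$ of $V=\F_p^{2n}$, put
\[
\rho_t(L)=p^{-n}\sum_{\psi\in\mathcal B_L}(\psi\psi^*)^{\otimes t}.
\]
Then $\rho_t$ is the average of $\rho_t(L)$ over all generators. If $v\notin L$, then $W_v$ maps each $\psi\in\mathcal B_L$ to a joint eigenvector with different eigenvalues, so $\psi^*W_v\psi=0$. If $v\in L$, then $W_v$ is diagonal in $\mathcal B_L$. Writing $\tr$ now for the trace of an operator, we get
\begin{equation}\label{eq:weyl}
\tr\bigl(\rho_t(L)\,W_{v_1}\otimes\dots\otimes W_{v_t}\bigr)
=\mathbf 1[v_1,\dots,v_t\in L]\;p^{-n}\tr(W_{v_1}\cdots W_{v_t}).
\end{equation}
The factor $p^{-n}\tr(W_{v_1}\cdots W_{v_t})$ does not depend on $L$. It has modulus one if $v_1+\dots+v_t=0$, and it vanishes otherwise.

So only tuples spanning an isotropic subspace of dimension at most $t-1$ matter. It follows that the average of $\rho_t(L)$ over any $(t-1)$-design of generators equals $\rho_t$. Theorem \ref{thm:gen} provides such a design with at most $2p^{t(n+t+6)}$ distinct blocks, and each block contributes $p^n$ states. This proves (1).

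\subsection{The lower bound}

A distribution with $t$-th moment $\rho_t$ has at least $\operatorname{rank}\rho_t\ge1/\tr\rho_t^2$ points in its support. By \eqref{eq:weyl} and the orthogonality of the Weyl operators,
\[
\tr\bigl(\rho_t(L)\rho_t(L')\bigr)=p^{-tn}\,|L\cap L'|^{t-1}.
\]
Fix $L'$, and group the $(t-1)$-tuples in $L'$ according to their span. For a uniformly random generator $L$ we obtain
\[
\E\,|L\cap L'|^{t-1}\le\sum_{s=0}^{t-1}\gb ns\frac{p^{s(t-1)}}{P_s(V)}
\le4\sum_{s=0}^{t-1}p^{st-s^2/2}\le4t\,p^{t^2/2}.
\]
Here we used \eqref{eq:gauss} and $P_s(V)\ge p^{sn-s(s-1)/2}$. Thus $\tr\rho_t^2\le4t\,p^{t^2/2-tn}$, which proves (2). \qed

\subsection{Additional remark}

The distribution in part (1) is a mixture of complete bases $\mathcal B_L$. It therefore defines a measurement: choose a block $L$ of the design at random, and measure in $\mathcal B_L$. For every input state, polynomials of degree at most $t-1$ in the observed projection $\psi\psi^*$ have exactly the same expectation as under measurement in a uniformly random stabilizer basis. Only $2p^{t(n+t+6)}$ measurement settings are needed.

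\end{document}
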